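\documentclass[seceq,amsmath,amssymb]{ptptex}

\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\la{\langle}
\def\ra{\rangle}
\def\E{{\rm E}}
\def\Re{{\rm Re}\,}
\def\tr{{\rm tr}\,}

\title{
Sharp limits on jet contributions to harmonic flows from multiparticle correlations%
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
Exact upper limits on the jet (nonflow) contribution to any azimuth multipole are derived from measurable moments of the flow vector. They require only that hadron sources be independent once the collision geometry is fixed. Jets may have any shape, any extent on $\eta$ and any coupling to the geometry. For Poisson-distributed sources the nonflow part of a pair harmonic cannot exceed the event-wise standard deviation of that harmonic. This limit is the best obtainable from the second and fourth moments. Limits of higher order converge to the true nonflow for bounded flow and isotropic Gaussian noise.
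}

\begin{document}
\maketitle

\section{Introduction}

In more-central A-A collisions the same-side (SS) peak in 2D angular correlations is elongated on pseudorapidity $\eta$. It can be read as a modified jet peak or as higher harmonic flows driven by initial-state (IS) geometry.~\cite{alver} Trainor used linear-system theory to show that the two readings become ambiguous after projection onto azimuth $\phi$, and proposed that the $\eta$ structure be kept in order to reduce the ambiguity.~\cite{trainor,trainor2}

Existing methods of separation rely on prior knowledge of jets. Cumulants~\cite{bdo} and Lee-Yang zeros~\cite{lyz} control nonflow through its order in inverse multiplicity. Subevent cumulants~\cite{subevent} and $\eta$ decompositions~\cite{xu} use its dependence on $\eta$ separation. A recent subtraction scheme for multiparticle cumulants scales nonflow from a reference system. It assumes no medium modification and typically leaves residuals within 20--30\% in HIJING.~\cite{wang} The standard flow measures do not distinguish nonflow from flow fluctuations.~\cite{opv} None of these methods gives a guaranteed limit if jets are elongated, modified and correlated with the geometry, which is the case in dispute.

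This paper derives such limits, to my knowledge for the first time. The main result is the family of inequalities (\ref{main}). Its four-particle member yields the interval (\ref{interval}), which is shown to be exactly the set of flow values compatible with the second and fourth moments of the flow vector.

\section{Jets or flows: What can pair correlations decide?}

Let $\theta$ denote whatever the hadron sources in one event have in common, such as impact parameter, IS geometry and velocity field. An average at fixed $\theta$ is written $\E$, and an average over all events is written $\la\cdots\ra$. The acceptance is uniform on azimuth. For a harmonic $n\ge1$ and a weight $w(\eta,p_t)$ define
\bea
Q=\sum_{\rm hadrons} w\,e^{in\phi},\qquad V=\E\,Q,\qquad \sigma^2=\E|Q-V|^2,\qquad \tau=\E(Q-V)^2 .
\eea
The moments $m_k=\la|Q|^{2k}\ra$ are measurable $2k$-particle correlations with self pairs retained. The first is
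\bea
m_1=F+N,\qquad F=\la|V|^2\ra,\qquad N=\la\sigma^2\ra .
\eea
$F$ is the mean-square flow. It equals $\la v_n^2\ra$ for fixed multiplicity $M$ and $w=1/M$. $N$ is the nonflow, including self pairs. The problem is to divide $m_1$ between $F$ and $N$.

Pair correlations cannot do so without a model of source shapes, {\em even if all $\eta$ and $p_t$ dependence is kept}. Consider pure flow, that is, Poisson emission with density $\rho_0(x)[1+u_\theta(x)]$ on $x=(\eta,\phi,p_t)$. Here $\la u_\theta\ra=0$, $|u_\theta|\le u_0$ and the ensemble is rotation invariant. The pair ratio is $1+\la u_\theta(x_1)u_\theta(x_2)\ra$.

Now take instead a Poisson number of independent sources with mean $1/u_0^2$. Let each draw its own private $\theta$ and emit with Poisson density $u_0^2\rho_0(1+u_\theta/u_0)\ge0$. The sources are randomly oriented and share nothing, so $F=0$. The mean density is again $\rho_0$. Pairs from different sources contribute 1 to the pair ratio, and adding pairs from the same source gives
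\bea
\frac{\rho_2(x_1,x_2)}{\rho_0(x_1)\rho_0(x_2)}=1+u_0^2+\la u_\theta(x_1)u_\theta(x_2)\ra .
\eea
The two pair densities have identical multipoles $n\ge1$ at all $\eta$ and $p_t$. This is a version of Bartlett's ambiguity between clustering and a fluctuating density.~\cite{bartlett} A limit valid for all source shapes must therefore involve more than two particles.

\section{Independent sources, polynomials and moment bounds}

The single assumption is that at fixed $\theta$ the flow vector is a sum $Q=q_1+\cdots+q_K$ of independent terms. A source may be a dijet with all its fragments, a string, a resonance or one hadron. The number $K$ and the distribution of each $q_i$ may depend on $\theta$ in any way. Regard $q_i$ as a real two-vector with covariance matrix $C_i$. The {\em source share} $\epsilon$ is a number such that, for all $\theta$ and $i$,
\bea \label{share}
C_i\le\epsilon\,C,\qquad C=\sum_i C_i .
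\eea
Thus no source carries more than a fraction $\epsilon$ of the variance in any direction. For $K$ identically distributed sources $\epsilon=1/K$.

The value $\epsilon=0$ will mean that such a decomposition exists for every $\epsilon>0$. {\em Poisson-distributed sources have $\epsilon=0$}, however few or large they are, because a Poisson population splits into any number of independent, identically distributed parts. Fluctuations of the Poisson rate belong to $\theta$. A Gaussian $Q$ at fixed $\theta$ also has $\epsilon=0$. Selection on total multiplicity is covered, with $\epsilon>0$, by including the multiplicity of each source in $\theta$. That preserves independence, and randomly oriented sources still give $V=0$.

For integers $a\ge b\ge0$ with $d=a+b\ge1$ define
\bea \label{hab}
h_{ab}=\min_p\,\big\la|Q|^{2(a-b)}\,p(|Q|^2)^2\big\ra,\qquad \pi_d=\prod_{j=1}^{d-1}(1-j\epsilon),
\eea
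where $p$ runs over real polynomials of degree $b$ with leading coefficient 1. The minimum is a least-squares residual determined by $m_1,\dots,m_d$. For example,
\bea
h_{11}=m_2-m_1^2,\qquad h_{21}=m_3-\frac{m_2^2}{m_1},\qquad h_{22}=\kappa_4+2\kappa_2^2-\frac{\kappa_3^2}{\kappa_2},
\eea
where $\kappa_j$ are the ordinary cumulants of $|Q|^2$.

{\em Main result.} If $m_d$ is finite and $(d-1)\epsilon<1$, then
\bea \label{main}
N\le N_{ab}\equiv\left[\frac{h_{ab}}{a!\,b!\,\pi_d}\right]^{1/d},\qquad\mbox{hence}\qquad F\ge m_1-N_{ab}.
\eea

The proof has three steps. The first keeps the top term of Hoeffding's orthogonal decomposition.~\cite{hoeffding} In physical terms, $d$ different sources produce a fluctuation that no structure inside a source can cancel.

{\em Step 1.} Fix $\theta$. Let $Y=\sum_iY_i$ be a sum of independent real vectors of any dimension whose covariances satisfy Eq.~(\ref{share}), and let $X_i=Y_i-\E Y_i$. Let $P$ be a complex polynomial of degree $d$, and let $T$ be the constant symmetric tensor of its $d$th derivatives. Expand $P(Y)$ in the $X_i$. The terms that involve $d$ different sources are
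\bea
\Pi_I=T(X_{i_1},\dots,X_{i_d}),\qquad I=\{i_1<\cdots<i_d\}.
\eea
Any monomial of the expansion outside $\Pi_I$ omits some source in $I$. Since $\Pi_I$ is linear in the zero-mean vector of that source, it is orthogonal to the monomial. The $\Pi_I$ are therefore orthogonal to one another and to the remainder, and
\bea \label{step1}
\E|P(Y)|^2\ge\sum_I\E|\Pi_I|^2=\frac1{d!}\sum_{i_1,\dots,i_d\ {\rm distinct}}T^\dagger(C_{i_1}\otimes\cdots\otimes C_{i_d})\,T .
\eea

{\em Step 2.} The sum over $i_d$ replaces the last factor by $C-C_{i_1}-\cdots-C_{i_{d-1}}$, which is at least $[1-(d-1)\epsilon]\,C$. A tensor product with positive semidefinite matrices preserves this inequality. Summing in turn over $i_{d-1},\dots,i_1$ gives
\bea \label{step2}
\E|P(Y)|^2\ge\frac{\pi_d}{d!}\,T^\dagger C^{\otimes d}\,T .
\eea
The case $\epsilon=0$ follows by taking the limit.

{\em Step 3.} Take $Y=Q$ and $P=Q^{a-b}p(|Q|^2)$. The leading term $Q^aQ^{*b}$ is a product of $d$ linear forms $\ell_1,\dots,\ell_d$, and $T$ is the sum of their tensor products in all $d!$ orders. Hence $T^\dagger C^{\otimes d}T/d!$ is the permanent of the matrix $\E[\ell_j(Q-V)^*\,\ell_k(Q-V)]$. Its entries are $\sigma^2$ between like forms and $\tau$ or $\tau^*$ between unlike forms. A permutation that sends $j$ forms $Q$ to forms $Q^*$ must send $j$ the other way, and there are $a!\,b!\binom aj\binom bj$ such permutations. Thus
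\bea \label{step3}
\E|P(Q)|^2\ge\pi_d\,a!\,b!\sum_{j=0}^b\binom aj\binom bj\sigma^{2(d-2j)}|\tau|^{2j}\ge\pi_d\,a!\,b!\,\sigma^{2d}.
\eea
Average over $\theta$, use Jensen's inequality $\la\sigma^{2d}\ra\ge N^d$ and minimize over $p$. This proves Eq.~(\ref{main}).

\section{Optimal four-particle bound}

Define
\bea
\gamma=2-m_2/m_1^2 .
\eea
This is $v_n^4\{4\}/v_n^4\{2\}$ formed from cumulants of the flow vector, {\em with self pairs retained}. Since $h_{11}=(1-\gamma)m_1^2$, Eq.~(\ref{main}) with $a=b=1$ gives
\bea \label{interval}
\max\left\{0,\;1-\sqrt{\frac{1-\gamma}{1-\epsilon}}\right\}\le\frac{F}{m_1}\le1 .
\eea

{\em The interval cannot be narrowed.} Let $\epsilon=0$, or $\epsilon=2/K$ with an integer $K\ge3$. For any $m_1>0$ and $m_2\ge m_1^2$, every $F$ in Eq.~(\ref{interval}) occurs in a rotation-invariant ensemble with those moments and that source share. In particular, the two moments admit a description without flow if and only if $\gamma\le\epsilon$.

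To prove this, choose such an $F$ and set $N=m_1-F$ and $\mu=\sqrt F$. The first task is to construct $Q$ with $V=\mu$, $\sigma^2=N$ and ${\rm Var}|Q|^2=(1-\epsilon)N^2$. If $N=0$ take $Q=\mu$, so assume $N>0$.

For $\epsilon=2/K$ set $\alpha_j=\pi j/K$ and $q_j=\mu/K+e^{i\alpha_j}\xi_j$, $j=1,\dots,K$. The independent real variables $\xi_j$ take as values the two roots of
\bea \label{roots}
\xi^2+2\mu\,\xi\cos\alpha_j=N/K .
\eea
The roots have opposite signs, so their probabilities can be chosen to give $\E\xi_j=0$. Equation~(\ref{roots}) then gives $\E\xi_j^2=N/K$. Because $\sum_je^{2i\alpha_j}=0$, the matrix $C$ is $N/2$ times the identity, and Eq.~(\ref{share}) holds. By Eq.~(\ref{roots}) the single-source terms in $|Q|^2$ are constant:
\bea
|Q|^2=F+N+2\sum_{j<k}\xi_j\xi_k\cos(\alpha_j-\alpha_k).
\eea
Since $\sum_{j,k}\cos^2(\alpha_j-\alpha_k)=K^2/2$, the variance is $2(N/K)^2(K^2/2-K)=(1-\epsilon)N^2$.

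For $\epsilon=0$ and $F>0$ let $y_1$ and $y_2$ be the deviations of two independent Poisson numbers from their common mean $\lambda=N/(4F)$, and take
\bea
Q=\mu\,[1+(i-1)y_1-(i+1)y_2],\qquad |Q|^2=F\Big[1+2\sum_{j=1}^2(y_j^2-y_j)\Big].
\eea
Then $\sigma^2=4\lambda F=N$. Each $y_j^2-y_j$ has variance $2\lambda^2$, so ${\rm Var}|Q|^2=16\lambda^2F^2=N^2$. For $\epsilon=0$ and $F=0$ an isotropic Gaussian has the required variance.

Finally, rotate the whole event by a uniform angle and multiply $Q$ by $\sqrt s$, where $s\ge0$ is an independent variable with $\la s\ra=1$. Include both in $\theta$. This leaves $F$, $N$ and $\epsilon$ unchanged, and the fourth moment becomes $\la s^2\ra[m_1^2+(1-\epsilon)N^2]$. Equation~(\ref{interval}) says that the bracket is at most $m_2$, so some $\la s^2\ra\ge1$ reproduces $m_2$. Any complex number is a finite sum of unit phases, so all the sources can be built from unit-weight hadrons. This completes the proof.

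With Gaussian noise that is isotropic and independent of the flow, $v_n\{4\}$ is a lower limit on the rms flow: $\gamma m_1^2=2F^2-\la|V|^4\ra\le F^2$. That familiar rule fails for sources coupled to the geometry. The Poisson example has $\gamma m_1^2=F^2+2FN$, so $v_n\{4\}$ can exceed the rms flow by any factor. Equation~(\ref{interval}) replaces the rule. The special case $F=0$ turns the known scaling $\gamma\sim1/K$ for identical random sources~\cite{bdo,yan} into the inequality $\gamma\le\epsilon$ for arbitrary sources. As an arithmetic illustration, $\gamma=(0.8)^4$ and $\epsilon=0.05$ require $F\ge0.21\,m_1$, an rms flow of at least $0.46\sqrt{m_1}$.

\section{Correlations across an $\eta$ gap}

An elongated SS peak or a back-to-back jet pair can survive an $\eta$ gap. Let $Q_A$ and $Q_B$ be the flow vectors in two windows and let $R=\Re(Q_AQ_B^*)$. Write $\la R\ra=\la\Re(V_AV_B^*)\ra+D$, where the surviving nonflow $D$ may have either sign. Assume Eq.~(\ref{share}) for the real four-vector $Y=(Q_A,Q_B)$, which again holds with $\epsilon=0$ for Poisson sources. Then
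\bea \label{gap}
|D|\le\sqrt{\frac{\la R^2\ra-\la R\ra^2}{1-\epsilon}} .
\eea

For the proof write $R=Y^{\sf T}SY$, where the symmetric matrix $S$ has two positive and two negative eigenvalues. With $L=C^{1/2}SC^{1/2}$ one has $D=\la\tr L\ra$. The matrix $L$ has at most two eigenvalues of each sign, so $(\tr L)^2\le2\,\tr L^2$. Equation~(\ref{step2}) with $P=R-\la R\ra$ and $T=2S$ gives
\bea
\E P^2\ge2(1-\epsilon)\,\tr L^2\ge(1-\epsilon)(\tr L)^2 .
\eea
Averaging over $\theta$ proves Eq.~(\ref{gap}). Equality holds for the sources of the previous section, with $s=1$, if each deposits the same vector in both windows.

\section{High orders and exact separation}

Higher orders can tighten the limit. For fixed $|V|^2=3$ and isotropic Gaussian noise with $N=1$, the moments are $m_1,\dots,m_4=4,\,23,\,168,\,1473$. Then $h_{11}=7$, $h_{21}=143/4$ and $h_{22}=832/7$, and the four-, six- and eight-particle limits are $F\ge1.35$, $1.38$ and $1.66$.

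The limit of the sequence can be found in the Gaussian regime usually assumed for many small sources. Let $Q$ be Gaussian at fixed $\theta$, and let $|V|\le B$ with an otherwise arbitrary distribution. Let $N_*$ be the essential supremum of $\sigma^2+|\tau|$, assumed positive and finite. Then, with $\epsilon=0$,
\bea \label{limit}
\lim_{k\to\infty}N_{kk}=N_* .
\eea
For isotropic noise of fixed strength $N_*=N$, and {\em the limits converge to the true nonflow}. Lindsay's moment determinants play a related role for Gaussian mixtures with a common variance.~\cite{lindsay} Equation~(\ref{main}), however, remains valid when the noise is not Gaussian.

To bound $N_{kk}$ from below, apply the Cauchy-Schwarz inequality to the $k+1$ terms in Eq.~(\ref{step3}). This gives $N_{kk}^{2k}\ge\la(\sigma^2+|\tau|)^{2k}\ra/(k+1)$, and the $2k$th root of the right side tends to $N_*$. To bound it from above, choose $c>N_*$ and insert $p(t)=(-c)^kk!\,L_k(t/c)$ in Eq.~(\ref{hab}). The Laguerre polynomials obey $|L_k(t)|\le e^{t/2}$ for $t\ge0$.~\cite{szego} Therefore
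\bea
N_{kk}\le c\,\big\la e^{|Q|^2/c}\big\ra^{1/2k}\le c\left[\frac{c}{c-N_*}\,\exp\frac{B^2}{c-N_*}\right]^{1/2k}.
\eea
The last step is the Gaussian integral along the two principal axes, whose variances $(\sigma^2\pm|\tau|)/2$ are at most $N_*/2$. The choice $c=N_*(1+k^{-1/2})$ gives $N_{kk}\le N_*[1+O(k^{-1/2})]$, which proves Eq.~(\ref{limit}). The known degeneracy between nonflow and exactly Gaussian flow fluctuations~\cite{vptw} is avoided because such fluctuations are unbounded.

Non-Gaussian jets can also be separated exactly, provided they are independent of $\theta$. The argument adapts Qiu's observation that a product of two generating functions can be resolved when one has no zeros and the other is fixed by its zeros.~\cite{qiu} Let the bulk be emitted as a Poisson process with density $\rho_\theta$, with $\int\rho_\theta$ bounded uniformly in $\theta$. Add a Poisson number, with mean $\nu$, of independent, identically distributed jets of bounded multiplicity. Let both ensembles be rotation invariant and let $w$ be bounded. The product generating function of Ref.~\citen{lyz} is then
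\bea
G(z)=\Big\la\prod_{\rm hadrons}\big[1+z\,\Re(we^{in\phi})\big]\Big\ra=\big\la I_0(z|V|)\big\ra\,e^{\nu[g(z)-1]},
\eea
where the polynomial $g$ is the same average for one jet.

The jet factor has no zeros. Since $|V|$ is bounded, the flow factor is an entire function of $z^2$ of order at most $1/2$. By Hadamard's theorem it equals $\prod_j(1-z^2/z_j^2)$, where $\pm z_j$ are the complex zeros of $G$ counted with multiplicity. The zeros thus fix every moment of $|V|^2$. In particular
\bea \label{sumrule}
F=-4\sum_jz_j^{-2},\qquad 2F^2-\la|V|^4\ra=32\sum_jz_j^{-4}.
\eea
The usual Lee-Yang analysis uses only the first zero. $F$ is a Hermitian form in the complex weight $w$, so varying $w$ determines the flow part of each multipole $n\ge1$ at all $\eta$ and $p_t$. The remainder belongs to jets, whatever their elongation. Equation~(\ref{sumrule}) establishes uniqueness. It is not offered as a practical estimator, because distant zeros are hard to measure.

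\section{Summary}

Retaining $\eta$ structure in pair correlations does not remove the ambiguity between jets and flows unless a jet shape is assumed. Multiparticle moments limit the ambiguity without that assumption. Equation~(\ref{main}) bounds the nonflow at every order, Eq.~(\ref{interval}) gives the exact range of flow allowed by $m_1$ and $m_2$, and Eq.~(\ref{gap}) bounds the jet contribution that survives an $\eta$ gap. No reference system or expansion in inverse multiplicity is needed.

Optimality has been proved for the four-particle bound but not at each higher order, and no data have been analyzed here. For non-Poisson sources an upper estimate of $\epsilon$ must be supplied. Correlations between sources at fixed geometry, such as those from global momentum conservation, are not covered unless $Q$ still admits the assumed decomposition, as it does when Gaussian. A positive lower limit on $F$ shows that the sources share an event-wide anisotropy. Whether that anisotropy arises from hydrodynamics, from path-dependent jet modification or from another QCD mechanism is a separate question.

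\end{document}
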